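# The sharp stability exponent for the fractional wave equation, from one measurement

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kow, Lin and Wang proved that the potential in the fractional wave equation is determined by the exterior Dirichlet-to-Neumann map, with a stability modulus $|\log\delta|^{-\sigma}$ for some $\sigma>0$. We find the best exponent and show that a single measurement attains it. We obtain the same exponent for time-dependent potentials from the whole map. Explicit examples show that the rates are optimal, for real potentials if $n\ge2$ and for complex potentials if $n=1$. One measurement also determines potentials of critical integrability.

## 1. Introduction

Let $n\ge1$, $0<s<1$, $T>0$ and $L=(-\Delta)^s$. Let $\Omega\subset\mathbb R^n$ be a bounded Lipschitz domain, and let $W_1,W_2$ be nonempty open sets with $\overline{W_j}\cap\overline\Omega=\emptyset$. Write $X_T=X\times(0,T)$. For $f\in C_c^\infty((W_1)_T)$ let $u$ solve
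$$
(\partial_t^2+L+q)u=0\ \text{ in }\Omega_T,\qquad u=f\ \text{ in }(\mathbb R^n\setminus\overline\Omega)_T,\qquad u=\partial_tu=0\ \text{ at }t=0,\tag{1}
$$
and put $\Lambda_qf=Lu|_{(W_2)_T}$. Potentials may be complex unless stated otherwise. Functions on $\Omega$ are extended by zero, and $\|\cdot\|$ is the $L^2$ norm in $x$.

We use the norms of [KLW]. Data are measured in $\mathcal Y=L^2(0,T;H^{-2s}(W_2))$. The operator norm into $\mathcal Y$, for inputs normed in $L^2(0,T;H^{2s}(\mathbb R^n))$, is $\|\cdot\|_*$. For $r>0$,
$$
\|Q\|_{Z^{-r}}=\sup\Big\{\Big|\int_{\Omega_T}Q\phi_1\phi_2\Big|:\ \phi_j\in C_c^\infty(\Omega_T),\ \|\phi_j\|_{H^2(0,T;H^r(\mathbb R^n))}\le1\Big\}.
$$

### Previous results

Kow, Lin and Wang [KLW] proved that the whole map $\Lambda_q$ determines a real $q\in L^\infty(\Omega)$. For $\|q_j\|_\infty\le M$ and $r>s$ they proved
$$
\|q_1-q_2\|_{Z^{-r}}\le C\,\big|\log\|\Lambda_{q_1}-\Lambda_{q_2}\|_*\big|^{-\sigma},\tag{2}
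$$
with an unspecified $\sigma>0$ coming from propagation of smallness. Their instability theorem concerns a ball and inputs $\chi(t)g(x)$. It gives $C^\alpha$ potentials at $L^\infty$ distance $\varepsilon$ whose data differ by $O(\exp(-\varepsilon^{-n/((2n+1)\alpha)}))$. These results leave the exponent undetermined.

Lin, Tyni and Zimmermann [LTZ] extended uniqueness, still from the whole map, to all noninteger $s>0$ and to $q\in L^p$. They need $p\ge n/s$ if $2s<n$, $p>2$ if $2s=n$, and $p\ge2$ if $2s>n$. Uniqueness results for time-dependent potentials in viscous and third order variants are in [Z] and [FYZ]. I know of no earlier improvement of (2).

For the elliptic fractional Calderón problem [GSU], logarithmic stability is proved in [RS1], single measurement uniqueness and stability in [GRSU, Rü], and instability in [RS2, BCR]. Those works also leave the best exponent open.

### New results

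For $0\le f\not\equiv0$, let $t_0$ be the first time in the support of $f$, and set
$$m(p)=\iint e^{-p(t-t_0)}f(x,t)\,dx\,dt .$$
Always $m(p)\ge c_\varepsilon e^{-\varepsilon p}$ for every $\varepsilon>0$. In one statement we need the stronger condition
$$
m(p)\ge c_\varepsilon\exp(-p^\varepsilon)\qquad\text{for all }\varepsilon>0,\ p\ge1.\tag{S}
$$
It holds, for example, if $f=g(x)h(t)$ with $h(t)=\exp(-\log^2(t-t_0))$ for small $t-t_0>0$.

Throughout, $Q=q_1-q_2$, $M\ge1$ and $0<\delta\le1/2$.

**Theorem 1 (one measurement).** Fix any $f\in C_c^\infty((W_1)_T)$ with $0\le f\not\equiv0$. Let $\|q_j\|_{L^\infty(\Omega)}\le M$ and $\|\Lambda_{q_1}f-\Lambda_{q_2}f\|_{\mathcal Y}\le\delta$. Then:

- (a) $\|Q\|_{L^2(\Omega)}\le C(1+\|Q\|_{H^\alpha(\Omega)})\,|\log\delta|^{-\alpha}$ for every $\alpha>0$.
- (b) $\|Q\|_{Z^{-r}}\le C|\log\delta|^{-r}$ for $0<r\le2$.
- (c) If (S) holds, then $\|Q\|_{Z^{-r}}+\|Q\|_{H^{-r}(\mathbb R^n)}\le C|\log\delta|^{-r}$ for every $r>0$.

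The constant depends only on $n,s,T,\Omega,W_1,W_2,M,f$, and on $\alpha$ or $r$.

Thus (2) holds with $\sigma=r$, whatever $s$, $T$ and the geometry, and one input suffices. No condition on $Q$ at $\partial\Omega$ is imposed.

**Theorem 2 (time-dependent potentials).** Let $\|q_j\|_{L^\infty(\Omega_T)}\le M$ and $\|\Lambda_{q_1}-\Lambda_{q_2}\|_*\le\delta$. Then
$$\|Q\|_{Z^{-r}}\le C|\log\delta|^{-r}\qquad\text{for every }r>0.$$
If also $Q$ has norm at most $M$ in $L^2(0,T;H^\alpha(\Omega))$ and in $C^{\alpha'}([0,T];L^2(\Omega))$, where $\alpha>0$ and $0<\alpha'<1$, then $\|Q\|_{L^2(\Omega_T)}\le C|\log\delta|^{-\alpha}$. The constants are independent of $q_1,q_2,\delta$.

**Theorem 3 (matching instability).** For each large integer $N$ there is a smooth $q_N(x)$, supported in a fixed closed ball in $\Omega$, such that
$$\|q_N\|_\infty\le1,\qquad\|q_N\|\ge c,\qquad\|q_N\|_{C^j}\le C_jN^j,$$
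and, for all $0<\varepsilon\le1$ and all inputs $f$,
$$
\|(\Lambda_{\varepsilon q_N}-\Lambda_{-\varepsilon q_N})f\|_{L^\infty(0,T;L^2(W_2))}\le Ce^{-cN}\|f\|_{L^1(0,T;L^2(W_1))}.
$$
The constants are positive and independent of $N$. The function $q_N$ is real if $n\ge2$ and complex if $n=1$. For $n=1$ there are also real examples, with $e^{-c\sqrt N}$ in place of $e^{-cN}$.

**Corollary.** None of the logarithmic factors in Theorems 1 and 2 can be replaced by a function of smaller order as $\delta\to0$, even if the whole map is measured. For $n\ge2$ this remains true for real, time-independent potentials.

*Proof.* Take $\delta=Ce^{-cN}$. With $\varepsilon=N^{-\alpha}$, the two potentials are bounded in $H^\alpha$ and $C^\alpha$, and their $L^2$ distance is at least $cN^{-\alpha}$.

For the other norms take $\varepsilon=1$. We have $\|q_N\|_{H^{-r}}\ge\|q_N\|^2/\|q_N\|_{H^r}\ge cN^{-r}$. Also $\|q_N\|_{Z^{-r}}\ge cN^{-r}$: test with $\psi(t)\overline{q_N}$ and $\psi(t)\chi(x)$, where $\psi,\chi$ are fixed real cutoffs and $\chi=1$ on the ball. ∎

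In particular, the instability exponent $n/((2n+1)\alpha)$ of [KLW] improves to $1/\alpha$, in arbitrary geometry. For real potentials in dimension one it improves to $1/(2\alpha)$. In that case I prove only that the best stability exponent lies in $[\alpha,2\alpha]$, respectively $[r,2r]$.

**Theorem 4 (singular potentials).** Let $s>0$ be any noninteger. Let $q_1,q_2\in L^1_{\rm loc}(\Omega)$ be real and satisfy, for some $\theta<1$,
$$\int|q_j||v|^2\le\theta\|L^{1/2}v\|^2+C\|v\|^2\qquad(v\in\widetilde H^s(\Omega)).$$
Let $0\not\equiv f\in C_c^\infty((W_1)_T)$ be either nonnegative or a finite sum $\sum g_i(x)h_i(t)$. If $\Lambda_{q_1}f=\Lambda_{q_2}f$, then $q_1=q_2$.

Here $\widetilde H^s(\Omega)$ is the closure of $C_c^\infty(\Omega)$ in $H^s(\mathbb R^n)$. By Sobolev embedding, this class contains $L^{n/(2s)}$ if $2s<n$, every $L^p$ with $p>1$ if $2s=n$, and $L^1$ if $2s>n$. So Theorem 4 improves [LTZ] in both the class of potentials and the number of measurements.

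### Method and credit

We show that data of precision $\delta$ determine the difference of two solutions up to spatial frequency $c|\log\delta|$. The argument makes quantitative M. Riesz's proof of unique continuation by the Kelvin transform and moments ([Ri], see also [GSU, §4]). Moment methods for quantitative unique continuation also appear in [GR].

Because $s<1$, the term $\partial_t^2$ dominates $L$ at these frequencies on the time scale $1/|\log\delta|$. This lets us pass from the solutions to $Q$ without loss.

Recovering the solution first and the potential afterwards follows [GRSU]. Laplace transforms with a large parameter on a finite time interval are familiar from Ikehata's enclosure method. The examples for $n\ge2$ are a real-valued variant of Mandache's complex example [M].

## 2. Preliminaries

**The forward problem.** Off the support of $g$ we have $Lg=-k*g$, where $k(x)=c_{n,s}|x|^{-n-2s}$ and $c_{n,s}>0$. Let $A\ge0$ be the self-adjoint operator on $L^2(\Omega)$ with form $\|L^{1/2}v\|^2$ on $\widetilde H^s(\Omega)$. Then $A\phi=(L\phi)|_\Omega$ for $\phi\in C_c^\infty(\Omega)$. The solution of (1) is $u=f+v$, where
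$$
v''+(A+q)v=F,\qquad v(0)=v'(0)=0,\tag{3}
$$
with $F=(k*f)|_\Omega$.

For $|q|\le M$ and any $F\in L^1(0,T;L^2(\Omega))$, problem (3) is equivalent to the Volterra equation
$$v(t)=\int_0^tA^{-1/2}\sin\big((t-\tau)A^{1/2}\big)(F-qv)(\tau)\,d\tau.$$
Iteration gives a unique solution in $C([0,T];\widetilde H^s)\cap C^1([0,T];L^2)$, and
$$
\|v(t)\|\le\int_0^t(t-\tau)e^{\sqrt M(t-\tau)}\|F(\tau)\|\,d\tau.\tag{4}
$$
If $v_1,v_2$ correspond to $q_1,q_2$ and the same $f$, then
$$
(\Lambda_{q_1}-\Lambda_{q_2})f=k*(v_2-v_1)\quad\text{on }(W_2)_T.\tag{5}
$$

**Boundary layers.** Put $d(x)=\operatorname{dist}(x,\partial\Omega)$ and $\Omega^\rho=\{x\in\Omega:d(x)<\rho\}$ for $0<\rho\le1$. Choose $\chi_\rho\in C_c^\infty(\Omega;[0,1])$ equal to $1$ on $\Omega\setminus\Omega^\rho$, with $|\nabla^j\chi_\rho|\le C_j\rho^{-j}$. We use
$$
\|\phi\|_{L^2(\Omega^\rho)}^2\le C\rho\|\phi\|_{L^2(\mathbb R^n)}\|\phi\|_{H^1(\mathbb R^n)},\qquad|\Omega^\rho|\le C\rho,\tag{6}
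$$
$$
\|L\phi\|_{L^a}\le C\|\phi\|_{L^a}^{1-s}\|\nabla^2\phi\|_{L^a}^s\qquad(1\le a\le\infty).\tag{7}
$$
For (6), work in a Lipschitz chart. Each vertical line meets $\Omega^\rho$ in length $O(\rho)$, and on that line $\sup|\phi|^2\le2\int|\phi||\nabla\phi|$. For (7), split the second-difference formula for $L$ at a radius and optimize the radius.

We also use three standard facts about bounded Lipschitz domains:

- Hardy's inequality $\|\phi/d\|\le C\|\nabla\phi\|$ holds on $C_c^\infty(\Omega)$.
- Stein's extension operator $\mathcal E$ is bounded from $H^\alpha(\Omega)$ to $H^\alpha(\mathbb R^n)$ for every $\alpha\ge0$.
- $[L^2(\Omega),\widetilde H^2(\Omega)]_{r/2}=\widetilde H^r(\Omega)$ for $0<r<2$ (see [CHM, §4]).

**Frequency localization.** A *profile* is a function $G=k*g$, where $g\ge0$, $\int g=1$, and $g$ is supported in a fixed compact subset of $W_1$. Near $\overline\Omega$, profiles are uniformly positive and have uniformly bounded derivatives of each order. Hence $G|_\Omega$ and $(1/G)|_\Omega$ have extensions in a bounded subset of $C_c^\infty(\mathbb R^n)$.

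Let $\Pi_\lambda$ be the Fourier projection onto $|\xi|\le\lambda$.

**Lemma 1.** Let $Y\in L^\infty(\Omega)$, $\lambda\ge1$ and $r,\alpha,N>0$, and let $G$ be a profile. Then:

- (i) $\big|\int Y\phi_1\phi_2\,dx\big|\le C\big(\lambda^{n/2}\|\Pi_\lambda Y\|+\lambda^{-r}\|Y\|_\infty\big)\|\phi_1\|_{H^r}\|\phi_2\|_{H^r}$.
- (ii) $\|\Pi_{\lambda/2}Y\|\le C\|\Pi_\lambda(YG)\|+C_N\lambda^{-N}\|Y\|$.
- (iii) $\|Y\|\le C\|\Pi_\lambda Y\|+C\lambda^{-\alpha}\|Y\|_{H^\alpha(\Omega)}$.

*Proof.* (i) Normalize $\|\phi_j\|_{H^r}=1$. The product $\psi=(\Pi_{\lambda/2}\phi_1)(\Pi_{\lambda/2}\phi_2)$ satisfies $\Pi_\lambda\psi=\psi$, $\|\psi\|\le C\lambda^{n/2}$ and $\|\phi_1\phi_2-\psi\|_{L^1}\le C\lambda^{-r}$.

(ii) Let $b$ be the extension of $1/G$. Write $Y=b\,\Pi_\lambda(YG)+b(1-\Pi_\lambda)(YG)$. The operator $\Pi_{\lambda/2}\,b\,(1-\Pi_\lambda)$ has norm at most $\int_{|\xi|\ge\lambda/2}|\hat b|\le C_N\lambda^{-N}$.

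(iii) We have $\|Y\|^2=(Y,\mathcal EY)\le\|\Pi_\lambda Y\|\,\|\mathcal EY\|+\|Y\|\,\|(1-\Pi_\lambda)\mathcal EY\|$. Use $\|\mathcal EY\|\le C\|Y\|$ and divide by $\|Y\|$. ∎

## 3. Unique continuation with cost $e^{C\lambda}$

**Lemma 2.** Let $s>0$ and $\beta=n+2s$. Let $K$ be compact, and let $W$ be a nonempty open set disjoint from $K$. There is $C$ such that, for all $Y\in L^1$ supported in $K$ and all $\lambda\ge1$,
$$
\sup_{|\xi|\le\lambda}|\widehat Y(\xi)|\le e^{C\lambda}\big\||x|^{-\beta}*Y\big\|_{H^{-2s}(W)}+e^{-\lambda}\|Y\|_{L^1}.
$$

*Proof.* After a translation, $0\in W$ and $K\subset\{a\le|x|\le b\}$ with $0<a<b$. Normalize $\|Y\|_{L^1}=1$. Put $g=|x|^{-\beta}*Y$ and $\varepsilon=\|g\|_{H^{-2s}(W)}$. We may assume $\varepsilon\le1$.

*Step 1: derivatives at the origin.* The function $g$ is holomorphic and bounded by $C$ on a fixed complex polydisc about $0$. Let $\chi$ be a cutoff with small support, equal to $1$ near $0$. Then $\|\chi g\|_{H^{-2s}}\le C\varepsilon$ and $\|\chi g\|_{H^{2n+2s}}\le C$, so
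$$\|\chi g\|_\infty\le C\|\chi g\|_{H^n}\le C\varepsilon^{1/2}.$$
The two-constants theorem, applied in each variable in turn, gives $|g|\le C\varepsilon^\theta$ on a smaller polydisc, for a fixed $\theta\in(0,1)$. By Cauchy's inequalities,
$$
\Big|\int Y\,\partial^\nu|x|^{-\beta}dx\Big|=|\partial^\nu g(0)|\le C^{|\nu|+1}|\nu|!\,\varepsilon^\theta.\tag{8}
$$

*Step 2: moments.* For a multi-index $\mu$ with $|\mu|\le j$, put $h_{\mu,j}=x^\mu|x|^{-\beta-2j}$. We claim that, for $x\ne0$,
$$h_{\mu,j}=\sum_{|\nu|\le2j}c_\nu\,\partial^\nu|x|^{-\beta}\qquad\text{with}\qquad\sum|c_\nu|\,|\nu|!\le(2n)^j.$$
This follows by induction on $j$ from the identities
$$
h_{0,j+1}=\frac{\Delta h_{0,j}}{(\beta+2j)(2s+2j+2)},\qquad h_{\mu+e_i,j+1}=\frac{\mu_ih_{\mu-e_i,j}-\partial_ih_{\mu,j}}{\beta+2j}.
$$
Indeed, the two identities multiply the bound for the weighted sum by at most
$$\frac{n(2j+1)(2j+2)}{(\beta+2j)(2s+2j+2)}\le n\qquad\text{and}\qquad\frac{3j+1}{\beta+2j}\le2,$$
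respectively. Together with (8), the claim gives
$$
\Big|\int Yh_{\mu,j}\Big|\le C^{j+1}\varepsilon^\theta\qquad(|\mu|\le j).\tag{9}
$$

*Step 3: plane waves.* Put $z=ax/|x|^2$, $w=1-a^2/|x|^2$ and $\vartheta=(1-a^2/b^2)^{1/2}\in(0,1)$. Then
$$
e^{-ix\cdot\xi}=|x|^{-\beta}\Phi(z,w),\qquad\Phi(z,w)=a^\beta(1-w)^{-\beta/2}\exp\Big(\frac{-ia\,\xi\cdot z}{1-w}\Big).
$$
Regard $z$ and $w$ as independent complex variables. For $|\xi|\le\lambda$, the function $\Phi$ is holomorphic and bounded by $e^{C_1\lambda}$ on the polydisc $P=\{|z_i|\le1/\vartheta,\ |w|\le\vartheta\}$. Points of $K$ correspond to points of $\vartheta P$. Hence the Taylor polynomial $\Phi_D$ of degree $D=\lceil C_2\lambda\rceil$, with $C_2$ large, satisfies
$$|\Phi-\Phi_D|\le\frac{e^{C_1\lambda}\vartheta^{D+1}}{1-\vartheta}\le\tfrac12a^\beta e^{-\lambda}\quad\text{on }K.$$

The coefficients of $\Phi_D$ are at most $e^{C_1\lambda}\vartheta^{-D}$ in modulus. Expanding the powers of $w$, we write $|x|^{-\beta}\Phi_D$ as a combination of the $h_{\mu,j}$ with $|\mu|\le j\le D$. The moduli of its coefficients sum to at most $e^{C\lambda}$. So (9) gives
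$$|\widehat Y(\xi)|\le e^{C\lambda}\varepsilon^\theta+\tfrac12e^{-\lambda}.$$
By Young's inequality, $e^{C\lambda}\varepsilon^\theta\le e^{C'\lambda}\varepsilon+\frac12e^{-\lambda}$. ∎

From now on $\ell=|\log\delta|$. In proving Theorems 1 and 2 we may assume that $\ell$ is large, since $\|Q\|_\infty\le2M$. Put $\lambda=c_0\ell$, with $c_0>0$ a sufficiently small constant. For $Y\in L^2(\Omega)$, Lemma 2 gives
$$
\|Y\|\le C,\quad\|k*Y\|_{H^{-2s}(W_2)}\le Ce^{-\ell/2}\quad\Longrightarrow\quad\sup_{|\xi|\le\lambda}|\widehat Y(\xi)|\le C'e^{-\lambda}.\tag{10}
$$

## 4. Proof of Theorem 1

For $\|q\|_{L^\infty(\Omega)}\le M$ and $p\ge2\sqrt M$, put $J_q=p^2(p^2+A+q)^{-1}$. This operator is symmetric for the bilinear pairing $\int_\Omega\phi\psi$.

**Lemma 3.** The operator $J_q$ has norm at most $2$ on $L^2(\Omega)$ and on $L^\infty(\Omega)$. For every profile $G$,
$$|J_qG-G|\le C\min(1,p^{-2}d^{-2s})\quad\text{a.e. in }\Omega.$$

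*Proof.* The form of $A$ is a Dirichlet form, so $J_0$ preserves positivity and $J_01\le1$. The identity $J_q=J_0-p^{-2}J_0qJ_q$ and a Neumann series give $\|J_q\|\le2$ and $\|J_q-J_0\|\le2Mp^{-2}$ on both spaces. It remains to prove the pointwise bound for $q=0$.

For $\phi\in C_c^\infty(\Omega)$ we have $J_0\phi-\phi=-p^{-2}J_0A\phi$. By (7), this is $O(p^{-2}\rho^{-2s})$ in $L^\infty$ when $\phi=\chi_\rho G$ or $\phi=\chi_\rho$. On $\Omega\setminus\Omega^\rho$ it follows that
$$|J_0((1-\chi_\rho)G)|\le CJ_0(1-\chi_\rho)\le C(\chi_\rho-J_0\chi_\rho)\le Cp^{-2}\rho^{-2s}.$$
So $|J_0G-G|\le Cp^{-2}\rho^{-2s}$ there. Let $\rho$ run through the numbers $2^{-j}$. ∎

**Step 1: the Laplace transform.** Translate time so that $t_0=0$, and write $T$ for the remaining observation time. Extend $f$ by zero and solve (3) for all $t\ge0$. By (4), $\|v_j(t)\|\le Ce^{\sqrt Mt}$. Since $f\ge0$, the function
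$$G=\frac1{m(p)}\int_0^\infty e^{-pt}\,k*f(t)\,dt$$
is a profile, and $\int_0^\infty e^{-pt}v_j\,dt=m(p)p^{-2}J_{q_j}G$. Define
$$U=J_{q_2}G,\qquad Y=J_{q_1}(QU).$$
By Lemma 3, $\|U\|_\infty+\|Y\|_\infty\le C$. The resolvent identity gives
$$Y=p^2(J_{q_2}-J_{q_1})G=\frac{p^4}{m(p)}\int_0^\infty e^{-pt}(v_2-v_1)\,dt.$$
Splitting the integral at $T$ and using (5), we get
$$\|k*Y\|_{H^{-2s}(W_2)}\le\frac{Cp^4}{m(p)}\big(e^{-\ell}+e^{-pT}\big).$$

For (a) and (b), choose $p=\ell/T$ and use $m(p)\ge ce^{-pT/4}$. For (c), choose $p=\ell^B$, with a constant $B\ge2$ to be fixed below; then (S) gives $m(p)\ge ce^{-\sqrt\ell}$. In both cases the right side is at most $Ce^{-\ell/2}$. We may take $c_0\le1/T$, so that $p\ge\lambda$. By (10),
$$
\|\Pi_\lambda Y\|\le Ce^{-\lambda/2}.\tag{11}
$$

**Step 2: the low frequencies of $Q$.** Since $s<1$, we can fix $a$ with $1<a<1/s$. Put
$$\rho=p^{-a},\qquad\kappa=\min\{(a-1)/2,\ 2(1-as)\}>0.$$
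Let $\phi=\Pi_\lambda\phi$ have norm $1$ in $L^2(\mathbb R^n)$. By (6), (7) and $\lambda\le p\le1/\rho$,
$$\|\phi\|_{L^2(\Omega^\rho)}\le C(\rho\lambda)^{1/2}\le Cp^{-\kappa},\qquad p^{-2}\|(A+q_1)(\chi_\rho\phi)\|\le Cp^{-2}\rho^{-2s}\le Cp^{-\kappa}.$$
Split $\phi=\chi_\rho\phi+(1-\chi_\rho)\phi$, and apply $1-J_{q_1}=p^{-2}J_{q_1}(A+q_1)$ to the first part. This gives
$$\|\phi-J_{q_1}\phi\|_{L^2(\Omega)}\le Cp^{-\kappa}.$$
Lemma 3, used separately on $\Omega^\rho$ and on its complement, gives
$$\|(G-U)\phi\|_{L^2(\Omega)}\le Cp^{-\kappa}.$$
By the symmetry of $J_{q_1}$,
$$\int QG\phi=\int Y\phi+\int Q(G-U)\phi+\int QU(\phi-J_{q_1}\phi).$$
Hence $\|\Pi_\lambda(QG)\|\le Ce^{-\lambda/2}+Cp^{-\kappa}\|Q\|$. By Lemma 1(ii),
$$
\|\Pi_{\lambda/2}Q\|\le Ce^{-\lambda/2}+(Cp^{-\kappa}+C_N\lambda^{-N})\|Q\|.\tag{12}
$$

**Step 3: parts (a) and (c).** Insert (12) into Lemma 1(iii). For large $\ell$ the multiple of $\|Q\|$ is absorbed, and
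$$\|Q\|\le Ce^{-\lambda/2}+C\lambda^{-\alpha}\|Q\|_{H^\alpha(\Omega)}.$$
This proves (a).

For (c), take $N=r+n/2$ and $B\ge N/\kappa$. Then (12) gives $\|\Pi_{\lambda/2}Q\|\le C\ell^{-r-n/2}$. The $H^{-r}$ bound follows because $\|(1-\Pi_{\lambda/2})Q\|_{H^{-r}}\le C\lambda^{-r}\|Q\|$. The $Z^{-r}$ bound follows from Lemma 1(i) and Cauchy–Schwarz in $t$.

**Step 4: part (b).** The definition of $Y$ gives
$$QG=Y+p^{-2}(A+q_1)Y+Q(G-U).$$
Pair this with $\phi_1\phi_2$, where $\phi_j\in C_c^\infty(\Omega)$ and $\|\phi_j\|_{H^2}\le1$.

- The first term contributes $O(\lambda^{-2})$, by (11) and Lemma 1(i).
- The second contributes at most $p^{-2}\|Y\|_\infty\|(L+q_1)(\phi_1\phi_2)\|_{L^1}\le Cp^{-2}$, by (7).
- The third contributes at most $Cp^{-2}\|\phi_1/d\|\,\|\phi_2/d\|\le Cp^{-2}$, by Lemma 3 and Hardy's inequality.

Replacing $\phi_1$ by $\phi_1/G$, we obtain
$$\Big|\int Q\phi_1\phi_2\Big|\le C\ell^{-r}\|\phi_1\|_{\widetilde H^r(\Omega)}\|\phi_2\|_{\widetilde H^r(\Omega)}$$
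for $r=2$. This inequality is trivial for $r=0$, so bilinear interpolation gives it for $0\le r\le2$. Integration in $t$ proves (b). ∎

## 5. Proof of Theorem 2

We use short pulses. Put $\varepsilon=\delta^{1/8}$ and $\rho=\varepsilon^{1/2}$. Fix a profile $G=k*g$ with $g\in C_c^\infty(W_1)$, and a real $\psi\in C_c^\infty(0,1)$ with $\int\psi^2=1$. For $0\le\tau\le T-\varepsilon$ set
$$I=[\tau,\tau+\varepsilon],\qquad h(t)=\psi\Big(\frac{t-\tau}\varepsilon\Big),\qquad f=h''(t)g(x),\qquad Q_\tau=\frac1\varepsilon\int_Ih^2Q\,dt.$$

By (4), a source $F$ that vanishes before $\tau$ produces a solution with $\sup_I\|v\|\le C\varepsilon^2\sup_I\|F\|$. Thus $\|v_j\|\le C$ on $I$. The difference $w=v_2-v_1$ solves
$$
w''+(A+q_1)w=Qv_2,\tag{13}
$$
so $\|w\|\le C\varepsilon^2$ on $I$. The function $v_2-h\chi_\rho G$ solves (3) with potential $q_2$ and source $h''(1-\chi_\rho)G-h(A+q_2)(\chi_\rho G)$. By (6) and (7),
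$$
\sup_I\|v_2-hG\|_{L^2(\Omega)}\le C(\rho^{1/2}+\varepsilon^2\rho^{-2})\le C\varepsilon^{1/4}.\tag{14}
$$

Put $Y=\varepsilon^{-1}\int_Ih''w\,dt$. Then $\|Y\|\le C$. Since $\|h''\|_{L^2}\le C\varepsilon^{-3/2}$, formula (5) gives
$$\|k*Y\|_{H^{-2s}(W_2)}\le C\varepsilon^{-4}\delta=Ce^{-\ell/2}.$$
So (10) applies to $Y$.

Let $|\xi|\le\lambda$, and note that $\lambda\le1/\rho$. Test (13) with $\varepsilon^{-1}h(t)\phi(x)$, where $\phi=\chi_\rho e^{-ix\cdot\xi}$:
$$\frac1\varepsilon\int_I\!\int hQv_2\phi=\int Y\phi+\frac1\varepsilon\int_I\!\int hw\,(A+q_1)\phi.$$
The last term is $O(\varepsilon^2\rho^{-2})$. By (14) and (6), the left side is $\widehat{Q_\tau G}(\xi)+O(\varepsilon^{1/4})$, and $\int Y\phi=\widehat Y(\xi)+O(\varepsilon^{1/4})$. Therefore $\|\Pi_\lambda(Q_\tau G)\|\le Ce^{-c\ell}$. Since $\|Q_\tau\|_\infty\le2M$, Lemma 1 gives, uniformly in $\tau$,
$$
\Big|\int Q_\tau\phi_1\phi_2\,dx\Big|\le C\ell^{-r}\|\phi_1\|_{H^r}\|\phi_2\|_{H^r},\qquad\|Q_\tau\|\le C\ell^{-\alpha}\big(1+\|Q_\tau\|_{H^\alpha(\Omega)}\big).\tag{15}
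$$

Now let $\phi_1,\phi_2$ be as in the definition of $Z^{-r}$, and put $\Psi=\phi_1\phi_2$. Then $\sup_t\|\Psi(t)\|_{L^1}+\|\partial_t\Psi\|_{L^1(\Omega_T)}\le C$. Hence, for $0\le\sigma\le1$,
$$\int_{\Omega_T}Q\Psi=\int_0^{T-\varepsilon}\!\!\int Q(x,\tau+\varepsilon\sigma)\Psi(x,\tau)\,dx\,d\tau+O(\varepsilon).$$
Average against $\psi(\sigma)^2d\sigma$ and apply the first bound in (15). This gives $\|Q\|_{Z^{-r}}\le C\ell^{-r}$.

Under the additional hypotheses, $\|Q(\tau)-Q_\tau\|\le M\varepsilon^{\alpha'}$, and Jensen's inequality gives $\int_0^{T-\varepsilon}\|Q_\tau\|_{H^\alpha(\Omega)}^2d\tau\le M^2$. The interval $(T-\varepsilon,T)$ contributes $O(\varepsilon^{1/2})$ to $\|Q\|_{L^2(\Omega_T)}$. The second bound in (15) completes the proof. ∎

## 6. Proof of Theorem 3

After a translation, $B_{4R}=B(0,4R)\subset\Omega$ for some $R>0$. Put $r_0=R/8$. Let $E_t$ be the distribution with Fourier transform $|\xi|^{-s}\sin(t|\xi|^s)$, and let
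$$\mathcal GF(t)=\int_0^tE_{t-\tau}*F(\tau)\,d\tau.$$
This is the forward solution operator of $\Box=\partial_t^2+L$ on all of $\mathbb R^n$. Since $|\widehat{E_t}|\le t$, for bounded functions $b_i$ we have the following operator bound on $L^2(\mathbb R^n_T)$:
$$
\|\mathcal Gb_1\cdots\mathcal Gb_j\|\le\frac{T^{2j}}{(2j)!}\prod_i\|b_i\|_\infty.\tag{16}
$$

### Analyticity of the incident wave

**Lemma 4.** Let $|q|\le1$ be supported in $B_{r_0}$, and let $u$ solve (1). Put $U=u+\mathcal G(qu)$. For each $t$, the function $U(\cdot,t)$ extends holomorphically from $B_{4r_0}$ to $\{z\in\mathbb C^n:|z|<4r_0\}$, and there $|U|\le C\|f\|_{L^1(0,T;L^2)}$.

*Proof.* For $a\ge0$, the kernel of $(-\Delta)^a$ away from the origin is $\gamma_a|x|^{-n-2a}$, where
$$\gamma_a=4^a\pi^{-n/2}\,\Gamma(a+n/2)/\Gamma(-a).$$
The reflection formula and Stirling's formula give $|\gamma_{sj}|\le C^{j+1}(j!)^{2s}$. We claim that
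$$
E_t(x)=\sum_{j\ge1}\frac{(-1)^jt^{2j+1}}{(2j+1)!}\,\gamma_{sj}\,|x|^{-n-2sj}\qquad(x\ne0).\tag{17}
$$
The series converges locally uniformly because $s<1$. To identify its sum, fix $s'\in(s,1)$ and test against $\phi\in C_c^\infty(\mathbb R^n\setminus\{0\})$ with $|\hat\phi(\xi)|\le C\exp(-c|\xi|^{s'})$. Such Gevrey functions are dense among test functions. For them, dominated convergence allows termwise integration of the power series of $\widehat{E_t}$. This proves (17).

If $y\in\mathbb R^n$, $|y|\ge2R$ and $|z|\le R/2$, then $\operatorname{Re}\,(z-y)\cdot(z-y)\ge|y|^2/2$. So (17) defines $E_t(z-y)$ holomorphically in $z$. This function and each of its derivatives in $(t,y)$ are $O(|y|^{-n-2s})$ for $0\le t\le T$.

Let $\zeta$ be smooth, with $\zeta=0$ on $B_{2R}$ and $\zeta=1$ outside $B_{3R}$. The distribution $\Box U=(\Box+q)u$ vanishes in $\Omega_T$, and $\zeta q=0$. Hence $\Box U=\zeta\Box u$, that is,
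$$\Box(U-\zeta u)=\zeta Lu-L(\zeta u).$$
Both $u$ and $U$ vanish for small $t$, so $U=\zeta u+\mathcal G(\zeta Lu)-L\mathcal G(\zeta u)$. Since $-LE_t=\partial_t^2E_t$, for $|x|<R/2$ this reads
$$U(x,t)=\int_0^t\!\!\int u(y,\tau)\,(L_y+\partial_t^2)\big[\zeta(y)E_{t-\tau}(x-y)\big]\,dy\,d\tau.$$
For $i=0,2$, the map $z\mapsto\zeta\,\partial_t^iE_t(z-\cdot)$ is holomorphic and uniformly bounded with values in $H^2(\mathbb R^n)$. So the formula extends holomorphically and is bounded by $C\|u\|_{L^1(0,T;L^2)}$. By (4), this is at most $C\|f\|_{L^1(0,T;L^2)}$. ∎

### Cancellation of the even orders

Let $q$ be as in Lemma 4, and let $\langle\cdot,\cdot\rangle$ be the bilinear pairing on $\mathbb R^n_T$. Take $f\in C_c^\infty((W_1)_T)$ and $g\in C_c^\infty((W_2)_T)$, both of norm $1$ in $L^1(0,T;L^2)$. Let $u=f+v_q$ solve (1). Let $\tilde u$ solve the problem with potential $-q$, exterior value $g$, and zero Cauchy data at $t=T$.

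The function $w=v_{-q}-v_q$ satisfies $w''+(A-q)w=2qv_q$. Thus (5) and integration by parts give
$$\langle(\Lambda_q-\Lambda_{-q})f,g\rangle=\langle w,k*g\rangle=2\langle qu,\tilde u\rangle.$$

Put $U=(1+\mathcal Gq)u$ and $\widetilde U=(1-\mathcal G^{\top}q)\tilde u$, where $\mathcal G^\top$ is the transpose. By time reversal, Lemma 4 also applies to $\widetilde U$. By (16) the inverses below exist, and
$$(1-q\mathcal G)^{-1}q(1+\mathcal Gq)^{-1}=q\big(1-(\mathcal Gq)^2\big)^{-1}.$$
Therefore
$$
\langle(\Lambda_q-\Lambda_{-q})f,g\rangle=2\sum_{j\ge0}\big\langle q(\mathcal Gq)^{2j}U,\widetilde U\big\rangle.\tag{18}
$$
Each term contains an odd number of factors $q$. By (16), the right side is a uniformly bounded bilinear form in the restrictions of $U$ and $\widetilde U$ to $(B_{r_0})_T$, measured in $L^2$. By duality, it suffices to bound (18) for $q=\varepsilon q_N$.

### The case $n\ge2$

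Let $\varphi$ be the polar angle in the $(x_1,x_2)$-plane. Fix a nonzero $\eta\in C_c^\infty(B_{r_0};[0,1])$ that is independent of $\varphi$ and vanishes near $\{x_1=x_2=0\}$. Set
$$q_N=\eta\cos N\varphi.$$
This function satisfies the stated norm bounds.

In (18), replace $U$ and $\widetilde U$ by their Taylor polynomials in $x$ of degree $\lfloor N/3\rfloor$. By Lemma 4, the error is $O(4^{-N/3})$. The polynomials contain only the angular modes $e^{i\nu\varphi}$ with $|\nu|\le N/3$.

The operator $\mathcal G$ commutes with rotations, so it preserves each mode. An odd number of factors $q$ shifts $\nu$ by odd multiples of $N$. The first entry of each pairing therefore contains only modes with $|\nu|\ge2N/3$, and every term vanishes. Hence (18) is $O(e^{-cN})$.

### The case $n=1$

For each large integer $D$, choose an Ehrenpreis cutoff $\eta_D\in C_c^\infty((-r_0,r_0);[0,1])$, as in [H, Theorem 1.4.2]. It equals $1$ on $(-r_0/2,r_0/2)$ and satisfies $|\eta_D^{(j)}|\le(CD)^j$ for $j\le D$. We take
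$$q_N=\eta_De^{iNx}\qquad\text{or}\qquad q_N=\eta_D\cos Nx,$$
with $D=D(N)\le N$ tending to infinity, as specified below. The stated norm bounds hold.

In (18) we may replace $U$ and $\widetilde U$ by $V=\eta_D(x/2)U$ and $\widetilde V=\eta_D(x/2)\widetilde U$. By Lemma 4, Cauchy's inequalities and the Leibniz rule, the spatial Fourier transforms of $\eta_D$, $V$ and $\widetilde V$ are bounded by $C(CD/|\xi|)^D$. So, for a large constant $B$, applying $\Pi_{BD}$ changes each of these functions by $O(e^{-D})$ in $L^2\cap L^\infty$.

By (16), making these three replacements changes the sum in (18) by $O(e^{-D})$. The second entry of each pairing then has spectrum in $[-BD,BD]$. Note that $\mathcal G$ does not enlarge spatial spectra.

For $\eta_De^{iNx}$, take $D=\lfloor N/(4B)\rfloor$. The first entry of each pairing has spectrum in $[2BD,\infty)$, so all terms vanish. Hence (18) is $O(e^{-cN})$.

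For $\eta_D\cos Nx$, take $D=\lfloor(N/(6B))^{1/2}\rfloor$. The first entry of the $j$th pairing has spectrum in $|\xi|\ge N-(2j+2)BD$. So the terms with $j\le D$ vanish. By (16), the others sum to $O(e^{-D})$. Hence (18) is $O(e^{-c\sqrt N})$. ∎

## 7. Proof of Theorem 4

For noninteger $s>0$, the kernel $k$ is still a nonzero multiple of $|x|^{-n-2s}$. By the KLMN theorem, the form sum $H_j=A+q_j$ is self-adjoint and bounded below, with form domain $\widetilde H^s(\Omega)$. Duhamel's formula for $H_j$ gives the energy solution $v_j$ of (3) on $[0,\infty)$, which grows at most exponentially. Formula (5) remains valid.

Suppose the measurements agree. Letting $\lambda\to\infty$ in Lemma 2 gives $v_1=v_2$ on $[0,T]$. Subtracting the two equations gives $Qv_1=0$ in $\Omega_T$. Put $X=\{Q\ne0\}$ and $\tilde f(p)=\int e^{-pt}f\,dt$. Since $v_1=0$ on $X_T$, the Laplace transform gives, for large $p$,
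$$
\big\|1_X(p^2+H_1)^{-1}(k*\tilde f(p))\big\|\le Ce^{-pT}.\tag{19}
$$

Choose $T'<T$ so that $f$ is supported in $t<T'$. We claim that there are $p_i\to\infty$ and $m_i\ge ce^{-p_iT'}$ such that $k*\tilde f(p_i)/m_i$ converges in $L^2(\Omega)$ to a function $G$ that is nonzero almost everywhere.

If $f\ge0$, take $m_i=\int\tilde f(p_i)\,dx$. The normalized functions are bounded in $C^1$ near $\overline\Omega$ and bounded away from zero. The Arzelà–Ascoli theorem gives the claim.

If $f$ is a finite sum of products, take $m_i=\|\tilde f(p_i)\|$. A sequence with the required lower bound exists by the classical formula
$$\limsup_{p\to+\infty}\frac1p\log\Big|\int e^{-pt}h(t)\,dt\Big|=-\min\operatorname{supp}h\qquad(0\not\equiv h\in C_c(\mathbb R)),$$
applied to a nonzero component of $f$. By finite dimensionality, a subsequence of $\tilde f(p_i)/m_i$ converges to some $g\ne0$ compactly supported in $W_1$. The function $G=k*g$ is real analytic in $\Omega$. It is not identically zero, by Lemma 2 with $K=\operatorname{supp}g$ and $W=\Omega$. This proves the claim.

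Multiply (19) at $p=p_i$ by $p_i^2/m_i$ and let $i\to\infty$. The operators $p^2(p^2+H_1)^{-1}$ are uniformly bounded for large $p$ and converge strongly to the identity. Hence $1_XG=0$, so $X$ has measure zero. ∎
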